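\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Bern}{\mathbb{B}}
\newcommand{\Int}{\mathbb{I}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Kbar}{\bar K}
\newcommand{\hhat}{\hat h}
\newcommand{\lhat}{\hat\lambda}
\newcommand{\rhat}{\widehat\rho}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\Avg}{Avg}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A Short Proof of the Looper--Silverman Bound]
{A Short Proof of the Looper--Silverman Height Bound for Abelian
Surfaces over Function Fields}
\author{Claude}
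\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a principally polarized abelian surface over a function
field $K$ of characteristic $0$. Under hypotheses on the reduction
of $A$, Looper and Silverman proved a lower bound of order
$[L:K]^{-2/3}$ for an average of the Bernoulli part of the canonical
height over differences of points of $A(L)$, and they deduced a
conditional Lehmer-type bound with exponent $2$. We give a short
proof. Green's identity on a Voronoi cell replaces their explicit
Fourier expansion, and one inequality replaces their two local
estimates. The proof also allows partially multiplicative reduction.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Lehmer's problem asks whether an algebraic number of degree $D$, other
than zero or a root of unity, must have height at least $C/D$ for an
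absolute constant $C>0$. There is a parallel question for canonical
heights on abelian varieties. Looper and Silverman~\cite{LS} studied it
for abelian surfaces over function fields, and the purpose of this
note is to give a short proof of their main theorem.

The theorem concerns one half of a decomposition of the canonical
height $\hhat$ attached to a divisor $\Theta$. At each place, N\'eron's
local height is the sum of an intersection index on the N\'eron model
and a function on the group of components. Normalize each summand to
have mean zero on torsion points, and sum over the places. This gives
the \emph{intersection part} $\hhat^\Int$ and the \emph{Bernoulli part}
$\hhat^\Bern$ of the height. N\'eron's local decomposition of $\hhat$
then reads
\begin{equation}\label{eqn:decomp}
  \hhat(P)=\hhat^\Bern(P)+\hhat^\Int(P)-\kappa
  \qquad\text{for $P\in A(\Kbar)\smallsetminus|\Theta|$,}
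\end{equation}
where $\kappa$ is a constant. We use nothing else about $\hhat^\Int$.
The function $\hhat^\Bern$, which is defined on all of $A(\Kbar)$, is
described in Section~\ref{section:local}. We write $\Avg$ for the mean
over a non-empty finite set.

\begin{theorem}\label{theorem:main}
Suppose that we are given the following data\textup:
\begin{center}
\begin{tabular}{rp{0.72\linewidth}}
$k$ & an algebraically closed field of characteristic $0$.\\
$K$ & the function field of a curve over $k$.\\
$A/K$ & an abelian surface that fails to have potential good reduction
        at one or more places.\\
$\Theta$ & an effective symmetric divisor on $A/K$ that defines a
        principal polarization.
\end{tabular}
\end{center}
\begin{itemize}
\item[\textup{(a)}]
There exist an integer $d\ge1$ and constants $C_1,C_2>0$ with the
following property. If $L/K$ is finite and $\Sigma\subset A(L)$ is a
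finite set with at least two elements, then some subset
$\Sigma_0\subseteq\Sigma$ with
$\#\Sigma_0\ge\max\{2,\frac13\#\Sigma\}$ satisfies
\begin{equation}\label{eqn:main}
  \Avg_{\substack{P,Q\in\Sigma_0\\P\ne Q}}\;\Avg_{T\in A[d]}
  \hhat^\Bern(P-Q+T)\ge\frac{C_1}{[L:K]^{2/3}}-\frac{C_2}{\#\Sigma}.
\end{equation}
\item[\textup{(b)}]
Let $d\ge1$ be any integer and let $C_1,C_2,N_0,\epsilon>0$ be any
constants. Assume that for every finite $L/K$, every finite set
$\Sigma\subset A(L)$ of at least $N_0$ points of height at most
$\epsilon$ has a subset $\Sigma_0$ that satisfies
both~\eqref{eqn:main} and
\begin{equation}\label{eqn:hyp}
  \Avg_{\substack{P,Q\in\Sigma_0\\P\ne Q}}\;\Avg_{T\in A[d]}
  \hhat^\Int(P-Q+T)\ge\kappa,
\end{equation}
all terms being defined. Then there is a $C_3>0$ such that
\[
  \hhat(P)\ge\frac{C_3}{[K(P):K]^2}
  \qquad\text{for all non-torsion $P\in A(\Kbar)$.}
\]
\item[\textup{(c)}]
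Let $\Theta$ be geometrically irreducible, and let $d$ and $C_1$ be as
in~\textup{(a)}. There are constants $C_4,C_5,C_6>0$ with the following
property. If $L/K$ is finite, then every finite set $\Sigma\subset A(L)$
of points of height at most $C_4$ has a subset $\Sigma_0$ with
$\#\Sigma_0\ge C_5\#\Sigma$ such that, for distinct $P,Q\in\Sigma_0$
and for $T\in A_\tors$,
\begin{equation}\label{eqn:avoid}
  P-Q+T\notin|\Theta|
  \quad\text{if $T\in A[d]$ or if $P-Q\notin A_\tors$.}
\end{equation}
Moreover, if $\#\Sigma_0\ge2$, then~\eqref{eqn:main} holds with $C_6$
in place of $C_2$.
\end{itemize}
\end{theorem}

\begin{remark}
Parts (a) and (b) contain the main
theorem~\cite[Theorem~1.1]{LS}.\footnote{Numbering refers to the arXiv
version of August 2021. Its abstract announces a pointwise bound for
$\hhat^\Bern$, but the theorems proved there, which are our subject,
concern averages.} That theorem has two further hypotheses: there is
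no place of partially multiplicative reduction, and the points in~(a)
have small height.

Part~(c) gives the extra assertion of~\cite[Theorem~9.1]{LS}, which
ensures that the terms of~\eqref{eqn:hyp} are defined. It is stated
there for all torsion points $T$, but some proviso as
in~\eqref{eqn:avoid} is necessary. Indeed, $\Theta$ contains a point
$T_0\in A[2]$, so if $\Sigma=A[N]$, then $T=Q-P+T_0$ gives
$P-Q+T\in|\Theta|$ for every pair $P,Q$. The proviso holds
automatically when $\Sigma$ consists of multiples of a non-torsion
point, as it does in the application to~(b).
\end{remark}

\begin{remark}
The main difficulty is that the local Bernoulli height has Fourier
coefficients of both signs. Looper and Silverman discovered that an
average over torsion points removes the negative ones. To prove this
they compute every coefficient, by integrating over a square and four
triangles, and they then express the average through three Bernoulli
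polynomials.

We keep their torsion average and avoid the computation. Green's
identity writes each coefficient as a positive combination of
integrals of a character along the edges of a Voronoi cell. The
characters that survive the average are trivial at the vertices, so
each integral is either zero or the length of the edge. A single
Fourier term then supplies both of the local estimates that are needed
(Lemma~\ref{lemma:local}), and no optimization lemma is required to
combine them.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Earlier Results and Methods}

Fourier averaging was applied to Lehmer's problem
in~\cite[Blanksby--Montgomery (1971)]{BM}, and to elliptic curves with
non-integral $j$-invariant in~\cite[Hindry--Silverman (1990)]{HS}. The
plan of using the pigeonhole principle at the most ramified place and
Fourier averaging at the others comes from~\cite{HS}. It was carried
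over to surfaces in~\cite[Looper--Silverman (2021)]{LS}, and we follow
it. The deduction of~(b) and the use of the Bogomolov conjecture
in~(c) are also taken from~\cite{LS}.

Among later results, \cite[Silverman (2024)]{Sil} has an explicit bound
with exponent~$2$ for elliptic curves over function fields.
In~\cite[Looper (2024)]{Loo}, dynamical Green's functions give the
unconditional estimate
\[
  \hhat(P)\ge CD^{-2g-3}(\log D)^{-2g},\qquad D=[K(P):K]\ge2,
\]
in dimension $g$, for non-torsion points outside the torsion translates
of abelian subvarieties with everywhere potential good reduction. For
surfaces the exponent is $7$, and the statement does not
contain~\eqref{eqn:main}. We know of no earlier proof
of~\eqref{eqn:main} other than the one in~\cite{LS}.

The closest analytic work that we know is~\cite[Zhou (2026)]{Zhou},
where integration by parts on a Voronoi cell is used to find sequences
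of positive Fourier coefficients for distance kernels on flat tori. Our
formula~\eqref{eqn:green}, which we prove directly, also follows from
Lemma~3.1 of that paper. What we add is that for an integral lattice of
small rank, this formula determines the sign of \emph{every} non-constant
coefficient on a sublattice of finite index.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Bernoulli Part of the Local Height}
\label{section:local}

Replacing $K$ by a finite extension $K'$ multiplies all heights by
$[K':K]$, and $[LK':K']\le[L:K]$. So we assume from now on that $A/K$
is semistable. Its set of bad places is then finite and non-empty.

Each place $w$ of a finite extension $L/K$ is normalized by
$w(L^*)=\ZZ$. If $w$ lies over $v$, we write $e_w$ for its ramification
index. Since $k$ is algebraically closed, we have
$\sum_{w\mid v}e_w=[L:K]$.

For a lattice $\Lambda$ in Euclidean space $\RR^r$ we use the following
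notation:
\begin{center}
\begin{tabular}{rp{0.75\linewidth}}
$\Lambda^*$ & the dual lattice. We call $\Lambda$ \emph{integral} if
   $\Lambda\subseteq\Lambda^*$.\\
$\rho(x)$ & the squared distance $\min_{\ell\in\Lambda}|x-\ell|^2$, a
   continuous function on $\RR^r/\Lambda$.\\
$\bfe(t)$ & the exponential $\exp(2\pi it)$.\\
$\rhat(m)$ & for $m\in\Lambda^*$, the mean of
   $\rho(x)\bfe(-\ip mx)$ over $\RR^r/\Lambda$.
\end{tabular}
\end{center}

We start from the same standard description of local heights as
in~\cite{LS}.

\begin{theorem}\label{theorem:unif}
Let $v$ be a bad place of toric rank $r\in\{1,2\}$. There are an
integral lattice $\Lambda=\Lambda_v\subset\RR^r$, a point
$\tau\in\frac12\Lambda/\Lambda$, and a homomorphism
$x:A(\Kbar_v)\to\RR^r/\Lambda$ with the following properties, for every
$N\ge1$ and every finite extension $L_w/K_v$.
\begin{itemize}
\item[\textup{(a)}] $x(A[N])=N^{-1}\Lambda/\Lambda$.
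\item[\textup{(b)}] $x(A(L_w))\subseteq e_w^{-1}\Lambda^*/\Lambda$.
\item[\textup{(c)}] For $P\in A(L_w)\smallsetminus|\Theta|$, the
N\'eron local height of $P$, minus the intersection index of $P$ and
$\Theta$ on the N\'eron model at $w$, equals
$\frac12e_w\,\rho(x(P)+\tau)$ plus a constant.
\end{itemize}
\end{theorem}

Here $x$ is the valuation map of Raynaud's uniformization
$A(\Kbar_v)=G(\Kbar_v)/Y$, and $\Lambda$ is the image of the period
group $Y$. The principal polarization supplies the inner product and
identifies $\Lambda^*$ with the image of $G(K_v)$;
see~\cite[Sections~2 and~4]{dJS}. Property~(a) holds because
$G(\Kbar_v)$ is divisible, and~(b) because $v(L_w^*)=e_w^{-1}\ZZ$.
Property~(c) is~\cite[Theorems~A and~B]{dJS} applied over $L_w$, the
factor $e_w$ coming from $w=e_wv$. For totally multiplicative reduction
it goes back to Hindry~\cite{Hin} and Werner~\cite{Wer}.

By~(a), the means of $\rho(x(T)+\tau)$ over $T\in A[N]$ are Riemann sums
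that converge to $\rhat(0)$. The normalized local and global Bernoulli
heights of $P\in A(L)$ are therefore
\begin{equation}\label{eqn:bern}
\begin{aligned}
  \lhat^\Bern_w(P)&=\frac{e_w}{2}
    \Bigl(\rho\bigl(x_w(P)+\tau\bigr)-\rhat(0)\Bigr),\\
  \hhat^\Bern(P)&=\frac1{[L:K]}\sum_{v\text{ bad}}\;\sum_{w\mid v}
    \lhat^\Bern_w(P).
\end{aligned}
\end{equation}
Here $x_w$ is $x$ composed with an embedding $L\hookrightarrow\Kbar_v$
that induces $w$. Since $\sum_{w\mid v}e_w=[L:K]$, the function
$\hhat^\Bern$ is independent of $L$ and is bounded on $A(\Kbar)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Fourier Calculation via Green's Identity}
\label{section:fourier}

Let $\Lambda\subset\RR^r$ be an integral lattice with $r\in\{1,2\}$. Its
Voronoi cell
\[
  V=\bigl\{x\in\RR^r: 2\ip x\ell\le|\ell|^2
  \text{ for all }\ell\in\Lambda\bigr\}
\]
is an interval or a convex polygon. It is a fundamental domain for
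$\Lambda$, and $\rho(x)=|x|^2$ on $V$. The facets of $V$ (its endpoints
or its edges) are the sets
\[
  F_\ell=\bigl\{x\in V:2\ip x\ell=|\ell|^2\bigr\},\qquad\ell\in\Rcal,
\]
for a finite symmetric set $\Rcal\subset\Lambda\smallsetminus\{0\}$.
We write $\sigma$ for the boundary measure, which is counting measure
if $r=1$ and length if $r=2$.

In a basis of $\Lambda$, the equations of the facets have integer
coefficients, so the vertices of $V$ have rational coordinates. We call
a positive even integer $d$ \emph{admissible} for $\Lambda$ if all of
the vertices lie in $d^{-1}\Lambda$. Admissible integers exist, and
their positive multiples are again admissible.

\begin{lemma}\label{lemma:fourier}
If $d$ is admissible and $0\ne m\in d\Lambda^*$, then
\begin{equation}\label{eqn:coef}
  \rhat(m)=\frac{1}{4\pi^2|m|^2\vol(V)}
  \sum_{\ell\in\Rcal\cap\RR m}|\ell|\,\sigma(F_\ell)\ \ge\ 0.
\end{equation}
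Further, there is an absolutely convergent expansion
\begin{equation}\label{eqn:series}
  \Avg_{t\in d^{-1}\Lambda/\Lambda}\rho(x+t)-\rhat(0)
  =\sum_{0\ne m\in d\Lambda^*}\rhat(m)\,\bfe(\ip mx).
\end{equation}
\end{lemma}

\begin{proof}
Let $u(x)=|x|^2$ and $\psi(x)=\bfe(-\ip mx)$, and let $\nu$ be the outer
unit normal of $V$. Green's identity says that
\[
  \int_V(\psi\,\Delta u-u\,\Delta\psi)\,dx
  =\int_{\partial V}(\psi\,\partial_\nu u-u\,\partial_\nu\psi)\,d\sigma.
\]
On the left, $\Delta u$ is constant, $\int_V\psi\,dx=0$, and
$\Delta\psi=-4\pi^2|m|^2\psi$. On the right, $F_\ell$ is the set of
points for which both $0$ and $\ell$ are nearest lattice points. Hence
translation by $-\ell$ carries $F_\ell$ onto $F_{-\ell}$. It preserves
the values of $u$ and $\nabla\psi$ there and reverses $\nu$, so the
integrals of $u\,\partial_\nu\psi$ cancel in pairs. Finally,
$\partial_\nu u=2\ip x\ell/|\ell|=|\ell|$ on $F_\ell$. Thus
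\begin{equation}\label{eqn:green}
  4\pi^2|m|^2\vol(V)\,\rhat(m)
  =\sum_{\ell\in\Rcal}|\ell|\int_{F_\ell}\psi\,d\sigma.
\end{equation}

Since $m\in d\Lambda^*$, we have $\ip mp\in\ZZ$ for every vertex $p$. If
$r=1$, this already gives~\eqref{eqn:coef}. If $r=2$ and $F_\ell$ joins
$p$ to $q$, then
\[
  \int_{F_\ell}\psi\,d\sigma
  =\sigma(F_\ell)\int_0^1\bfe\bigl(-s\ip m{q-p}\bigr)\,ds .
\]
The last integral is $1$ if the integer $\ip m{q-p}$ is zero, that is,
if $\ell\in\RR m$, and it is $0$ otherwise. This
proves~\eqref{eqn:coef}.

Averaging over $d^{-1}\Lambda/\Lambda$ fixes the characters with
$m\in d\Lambda^*$ and kills the others, so the left side
of~\eqref{eqn:series} is a continuous function with the indicated
Fourier series. By~\eqref{eqn:coef}, the non-zero terms lie on finitely
many lines and are $O(|m|^{-2})$. The series therefore converges
absolutely, and its sum is that function.
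\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Single Lower Bound for the Local Height}

Fix an integer $d$ that is admissible for $\Lambda_v$ at every bad place
$v$. If $L/K$ is finite with $A[d]\subset A(L)$, and if $S\subset A(L)$
is finite and non-empty, we put
\[
  E_w(S)=\Avg_{P,Q\in S}\;\Avg_{T\in A[d]}\lhat^\Bern_w(P-Q+T).
\]
The pairs with $P=Q$ are included in this average.

\begin{lemma}\label{lemma:local}
For each bad place $v$ there is a constant $c_v>0$ with the following
property. For every such $L$ and every $w\mid v$, there is a character
$\chi_w:A(L)\to\CC^*$ with $\chi_w^{e_w}=1$ such that
\[
  E_w(S)\ge\frac{c_v\,e_w}{j^2}\,
  \Bigl|\Avg_{P\in S}\chi_w(P)^j\Bigr|^2
  \qquad\text{for all $S$ and all integers $j\ge1$.}
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda_v$. The homomorphism $x_w$ maps $A[d]$ onto
$d^{-1}\Lambda/\Lambda$, and this group contains $\tau$ because $d$ is
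even. So~\eqref{eqn:bern} and~\eqref{eqn:series} give
\begin{equation}\label{eqn:squares}
  E_w(S)=\frac{e_w}2\sum_{0\ne m\in d\Lambda^*}\rhat(m)\,
  \Bigl|\Avg_{P\in S}\bfe\bigl(\ip m{x_w(P)}\bigr)\Bigr|^2 ,
\end{equation}
in which every term is non-negative. Fix $\ell\in\Rcal$, and let
$m_0=d\ell\in d\Lambda\subseteq d\Lambda^*$. By~\eqref{eqn:coef} we have
$\rhat(jm_0)=\rhat(m_0)/j^2>0$. Set
\[
  c_v=\tfrac12\rhat(m_0)
  \qquad\text{and}\qquad
  \chi_w(P)=\bfe\bigl(\ip{m_0}{x_w(P)}\bigr).
\]
Then $\chi_w^{e_w}=1$ by Theorem~\ref{theorem:unif}(b), since
$m_0\in\Lambda$. The inequality follows on keeping only the term
$m=jm_0$ in~\eqref{eqn:squares}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Keeping Small Differences off $\Theta$}

This section is needed only for Theorem~\ref{theorem:main}(c). It uses
the Bogomolov conjecture for curves over function fields, which was
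proved in genus $2$ by Moriwaki~\cite{Mor} and for all genera in
characteristic $0$ by Cinkir~\cite{Cin}. The statement is as follows.
Let $X/\Kbar$ be a non-isotrivial smooth projective curve of genus at
least $2$, embedded in its Jacobian by a divisor class of degree $1$.
Then for some $\delta>0$, only finitely many points of $X(\Kbar)$ have
canonical height at most $\delta$.

\begin{lemma}\label{lemma:avoid}
Let $\Theta$ be geometrically irreducible. There are constants
$C_4,\eta>0$ such that every finite set $S\subset A(\Kbar)$ of points of
height at most $C_4$ has a subset $\Sigma_0$ with
$\#\Sigma_0\ge\eta\,\#S$ that satisfies~\eqref{eqn:avoid}.
\end{lemma}

\begin{proof}
The divisor $\Theta$ is a smooth curve of genus $2$ with Jacobian $A$.
It is not isotrivial, since $A$ does not have potential good reduction
everywhere. Hence for some $C_4>0$ the symmetric set
\[
  \Xi=\bigl\{R\in\Theta(\Kbar):\hhat(R)\le4C_4\bigr\}
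\]
is finite. If $P,Q\in S$ and $T\in A_\tors$, then
$\hhat(P-Q+T)\le4C_4$ by the parallelogram law. So $P-Q+T$ can lie on
$\Theta$ only if it lies in $\Xi$.

Form a graph on $S$ by joining distinct points whose difference is in
$\Xi+A[d]$. Form a second graph on the image of $S$ in
$A(\Kbar)/A_\tors$ by joining distinct classes whose difference is in
the image of $\Xi$. In both graphs every vertex has degree at most
$b=d^4\#\Xi$, so each graph can be properly colored, one vertex at a
time, with $b+1$ colors. Each point of $S$ now has a pair of colors. Let
$\Sigma_0$ be the set of points having the most frequent pair, and let
$\eta=(b+1)^{-2}$. The first coloring gives~\eqref{eqn:avoid} when
$T\in A[d]$, and the second gives it when $P-Q\notin A_\tors$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Global Height Bound}

Let
\[
  H(P)=\Avg_{T\in A[d]}\hhat^\Bern(P+T),
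\]
and fix $B>0$ such that $|H|\le B$ on $A(\Kbar)$.

\begin{proposition}\label{proposition:three}
There is a constant $C_1>0$ such that for every finite $L/K$, the group
$A(L)$ can be partitioned into three classes with the following
property. Every finite subset $S$ of one class with $\#S\ge2$ satisfies
\begin{equation}\label{eqn:three}
  \Avg_{\substack{P,Q\in S\\P\ne Q}}H(P-Q)
  \ge\frac{C_1}{[L:K]^{2/3}}-\frac{2B}{\#S}.
\end{equation}
\end{proposition}

\begin{proof}
Adjoining $A[d]$ to $L$ multiplies $[L:K]$ by at most $[K(A[d]):K]$,
which affects only $C_1$. So we assume that $A[d]\subset A(L)$, and we
put $n=[L:K]$. Fix a bad place $v$. Let $w_0\mid v$ have the largest
ramification index, and call this index $e$. Cut the unit circle into
three half-open arcs of angle $2\pi/3$, and classify $P\in A(L)$ by the
arc that contains $\chi_{w_0}(P)$.

Let $S$ lie in one class, and let
\[
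  \mu=\Avg_{P,Q\in S}H(P-Q)=\frac1n\sum_wE_w(S),
\]
where the sum is over all bad places of $L$. By
Lemma~\ref{lemma:local}, every $E_w(S)$ is non-negative. We apply that
lemma twice more. Projecting onto the midpoint of the arc shows that
$|\Avg_{P\in S}\chi_{w_0}(P)|\ge\cos(\pi/3)=\frac12$, so taking $j=1$ at
$w_0$ gives
\[
  \mu\ge\frac{c_v\,e}{4n}.
\]
Taking $j=e_w$ at every $w\mid v$ gives
\[
  \mu\ge\frac{c_v}{n}\sum_{w\mid v}\frac1{e_w}
  \ge\frac{c_v}{n}\sum_{w\mid v}\frac{e_w}{e^2}=\frac{c_v}{e^2}.
\]
We use the first bound if $e\ge n^{1/3}$ and the second otherwise. In
both cases $\mu\ge\frac14c_vn^{-2/3}$.

It remains to remove the diagonal. With $N=\#S$, the left side
of~\eqref{eqn:three} equals
\[
  \frac{N\mu-H(0)}{N-1}\ \ge\ \mu-\frac{2B}{N}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theorem:main}$]
(a)\enspace Take $C_1$ from Proposition~\ref{proposition:three},
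decreased if necessary so that $C_1\le B$, and let $C_2=6B$. If
$\#\Sigma\ge4$, let $\Sigma_0$ be the largest of the intersections of
$\Sigma$ with the three classes. Then
$\#\Sigma_0\ge\frac13\#\Sigma>1$, and~\eqref{eqn:three}
gives~\eqref{eqn:main}. If $\#\Sigma$ is $2$ or $3$, then the right side
of~\eqref{eqn:main} is at most $-B$, so we may take $\Sigma_0=\Sigma$.

\smallskip
(b)\enspace Here $d,C_1,C_2$ are the constants in the hypothesis. Let
$P_0\in A(\Kbar)$ be a non-torsion point, and put
\[
  n=[K(P_0):K],\qquad C=\max\{1,N_0,2C_2/C_1\},\qquad
  M=\lceil Cn^{2/3}\rceil.
\]
Suppose first that $M^2\hhat(P_0)\le\epsilon$. The hypothesis then
applies to $L=K(P_0)$ and the $M$-element set
$\Sigma=\{0,P_0,\dots,(M-1)P_0\}$. Every point $P-Q+T$ with
$P,Q\in\Sigma$ and $T\in A[d]$ has height at most $M^2\hhat(P_0)$.
Adding~\eqref{eqn:main} to~\eqref{eqn:hyp} and
using~\eqref{eqn:decomp}, we obtain
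\[
  M^2\hhat(P_0)\ge\frac{C_1}{n^{2/3}}-\frac{C_2}{M}
  \ge\frac{C_1}{2n^{2/3}}.
\]
So whether or not $M^2\hhat(P_0)\le\epsilon$, we have
$M^2\hhat(P_0)\ge\min\{\epsilon,C_1/2\}\,n^{-2/3}$. Since
$M\le2Cn^{2/3}$, it follows that
\[
  \hhat(P_0)\ge\frac{\min\{\epsilon,C_1/2\}}{4C^2\,n^2}.
\]

\smallskip
(c)\enspace Apply Lemma~\ref{lemma:avoid} to the largest of the
intersections of $\Sigma$ with the three classes. The resulting set
$\Sigma_0$ satisfies~\eqref{eqn:avoid}, has at least
$\frac13\eta\,\#\Sigma$ elements, and lies in one class.
By~\eqref{eqn:three}, we may take $C_5=\eta/3$ and $C_6=6B/\eta$.
\end{proof}

\begin{remark}
Looper and Silverman raise the question of higher dimensions. Parts~(a)
and~(b) of Theorem~\ref{theorem:main} also hold for abelian threefolds.
Theorem~\ref{theorem:unif} is valid in every dimension, and we used
$r\le2$ only to evaluate the integrals in~\eqref{eqn:green}. If $r=3$,
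then $F_\ell$ is a polygon that is preserved by $x\mapsto\ell-x$. Each
edge is therefore carried to the opposite edge by a translation through
a difference of two vertices, and such a translation preserves $\psi$.
If $\ell\notin\RR m$, choose a vector $a$ parallel to $F_\ell$ with
$\ip ma\ne0$. In the divergence theorem for the field $\psi a$ on
$F_\ell$, the contributions of opposite edges cancel, so
$\int_{F_\ell}\psi\,d\sigma=0$. If $\ell\in\RR m$, then $\psi=1$ on
$F_\ell$. Thus~\eqref{eqn:coef} holds with $\sigma$ denoting area, and
the rest of the proof is unchanged.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
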